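\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fx}{\mathfrak x}
\newcommand{\veps}{\varepsilon}
\newcommand{\ltaut}{\ell_{\mathrm{taut}}}
\newcommand{\bspin}{b_{\mathrm{spin}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On the Thom problem in simply connected $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
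\begin{abstract}
How small can a simply connected $4$-manifold be if it represents a prescribed homology class in a $6$-manifold, and in how many ways does it embed? Ruberman, Slapar and Strle represented the degree $d$ class in $\CP^3$ with $b_2\sim 3d^3/4$, against $d^3$ for the algebraic surface. For every closed simply connected $6$-manifold $X$ and every nonzero class in $H_4(X)$, we determine exactly which simply connected $4$-manifolds represent the class and carry $H_2(X)$. Under a mild numerical hypothesis this gives a formula for the least $b_2$. The formula is explicit unless the representatives are spin, when it involves the $11/8$ problem. We also prove a uniqueness theorem, and classify up to isotopy the taut embeddings of positive degree of simply connected $4$-manifolds in $\CP^3$.
\end{abstract}
\maketitle

\section{Introduction}
The Thom problem asks for the least middle Betti number of a codimension two submanifold in a given homology class, among the submanifolds that satisfy the conclusion of the Lefschetz hyperplane theorem. In $\CP^2$ the algebraic curves are minimal, by the theorem of Kronheimer and Mrowka \cite{km}. In higher dimensions Thomas and Wood \cite{tw} derived lower bounds from the $G$-signature theorem, and Freedman \cite{freedman} showed that the hypersurfaces in $\CP^{2m}$, $m\ge2$, are in general not minimal. For the nonsingular surface $V_d\subset\CP^3$ of degree $d$, which has $b_2(V_d)\sim d^3$, the following is known.

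\begin{theorem}[Ruberman--Slapar--Strle \cite{rss}]\label{T:rss}
For $d\ge5$ the class of $V_d$ contains a simply connected submanifold with smaller $b_2$. One can achieve $b_2\sim3d^3/4$.
\end{theorem}

We improve this in three ways. We replace the upper bound by a characterization of the manifolds that occur, we allow any simply connected ambient $6$-manifold, and we classify the taut embeddings in $\CP^3$ up to isotopy.

All manifolds are smooth and oriented. Let $X$ be a closed simply connected $6$-manifold and let $\alpha=d\beta\in H^2(X)$, with $\beta$ primitive and $d\ge1$. As in \cite{rss}, we consider closed simply connected submanifolds $M\subset X$ dual to $\alpha$ for which $H_2(M)\to H_2(X)$ is onto. We call them \emph{representatives} of $\alpha$. A representative is \emph{taut} if the pair $(C,\partial C)$ is $2$-connected, where $C$ is the exterior of $M$. Evaluating classes of degree six on $[X]$, put
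$$\sigma_j=\frac{d-2j}3\Bigl(p_1(X)\beta-\bigl(d^2+2j(d-j)\bigr)\beta^3\Bigr),\qquad 0\le j<d.$$
Call $j>0$ \emph{primary} if $d/\gcd(j,d)$ is a prime power. Let $Q(a,b)=ab\alpha$ be the form on $H^2(X)$, with signature $\sigma(Q)$ and nullity $\nu(Q)$, and put
$$\ell_0=b_2(X)+\nu(Q)+|\sigma_0-\sigma(Q)|,\qquad \ell_j=\chi(X)-2+|\sigma_j|\quad(0<j<d).$$
Let $\ell$ be the maximum of $\ell_0$ and the $\ell_j$ with $j$ primary, and let $\ltaut$ be the maximum of all the $\ell_j$. Finally, let $g$ be the least number of generators of $H_2(X)$, and $\bspin(\sigma)$ the least $b_2$ of a closed simply connected spin $4$-manifold of signature $\sigma$.

\begin{thm}\label{T:min}
Suppose that $\ell>\max(2g,|\sigma_0|)$. Then the least $b_2$ of a representative of $\alpha$ is
$$\ell\quad\text{if }\alpha\not\equiv w_2(X),\qquad\quad \max\bigl(\ell,\bspin(\sigma_0)\bigr)\quad\text{if }\alpha\equiv w_2(X)\pmod 2.$$
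The same statement holds for taut representatives, with $\ltaut$ in place of $\ell$.
\end{thm}

Here are some instances; see \eqref{E:compare} for the first two.
\begin{itemize}
\item If $\beta^3\ne0$ and $d$ is large, the hypothesis holds and $\ell=\ltaut=\ell_0$. For an ample class on a simply connected projective threefold, the Hodge index theorem then gives $\ell_0=|\sigma_0|+2+4h^{2,0}(X)$. This is asymptotically one third of $b_2$ of a smooth divisor.
\item In $\CP^3$ the minimum, taut or not, is $d(d^2-4)/3+2$ for odd $d\ge3$. For even $d\ge4$ it is $\bspin(\sigma_0)\le 11d(d^2-4)/24$.
\item The two minima can differ. By \cite{wall6} there is a spin $X$ with the cohomology ring of $\CP^3$ and $p_1=436\beta^2$. For $d=21$ we have $\sigma_0=-35$, the minimum is $\ell_3=567$, and the taut minimum is $\ell_4=613$.
\end{itemize}
The first values in $\CP^3$ are as follows. The construction of \cite{rss} gives $45$ for $d=5$.
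\begin{center}\begin{tabular}{c|ccccc}
$d$&5&6&7&8&9\\ \hline
$b_2(V_d)$&53&106&187&302&457\\
least $b_2$&37&$\le88$&107&$\le220$&233
\end{tabular}\end{center}
The $11/8$ conjecture asserts that $\bspin(\sigma)=11|\sigma|/8$. We make no progress on it.

Theorem \ref{T:min} comes from an embedding criterion. Let $M$ be a closed simply connected $4$-manifold and $\phi\colon H_2(M)\to H_2(X)$ a surjection. Both $M$ and $X$ then map to $K=K(H_2(X),2)$. Call $(M,\phi)$ \emph{admissible} if
$$\sigma(M)=\sigma_0,\qquad w_2(M)=\phi^*(w_2(X)+\alpha),$$
and $[M]$ and $\alpha\cap[X]$ have the same image in $H_4(K)$. If $H_2(X)$ is torsion free, the last condition says that $\phi^*a\cdot\phi^*b=Q(a,b)$ for all $a,b$. We write
$$n=\chi(M)-\chi(X).$$

\begin{thm}\label{T:exist}
\textup{(1)} The map $\phi$ is induced by an embedding dual to $\alpha$ if and only if $(M,\phi)$ is admissible and $n\ge|\sigma_j|$ for all primary $j$.

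\textup{(2)} Suppose that $d\le2$ or $n\ne0$. Then $\phi$ is induced by a taut embedding dual to $\alpha$ if and only if $(M,\phi)$ is admissible and $n\ge|\sigma_j|$ for $0<j<d$.
\end{thm}

\begin{thm}\label{T:unique}
Let $H_2(X)$ be torsion free. Suppose that $n>\max(2,|\sigma_j|)$ for $0<j<d$ (an empty condition if $d=1$), or that $d=2$ and $X$ is spin. If two taut embeddings $\iota_0,\iota_1\colon M\to X$ dual to $\alpha$ agree on $H_2$, then $\iota_1=\Psi\iota_0$ for a diffeomorphism $\Psi$ of $X$ acting trivially on $H_2(X)$.
\end{thm}

In $\CP^3$ the numerical conditions are automatic, and $\Psi$ can be replaced by an isotopy.

\begin{thm}\label{T:cp3}
Let $d\ge1$ and let $M$ be a closed simply connected $4$-manifold of signature $-d(d^2-4)/3$. Pulling back the hyperplane class is a bijection from the isotopy classes of taut embeddings $M\to\CP^3$ of degree $d$ to the primitive classes $h\in H^2(M)$ with $h^2=d$ and $dh\equiv w_2(M)\pmod2$.
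\end{thm}

In particular every representative in $\CP^3$ can be re-embedded tautly, as \cite{rss} expected for the examples constructed there. The third instance above shows that this fails in other $6$-manifolds. Also, a diffeomorphism of a taut $M\subset\CP^3$ that fixes $h$ is induced by an ambient isotopy. For $M=V_d$, the existence of an ambient extension is a recent theorem of Chen \cite{chen}. Theorem \ref{T:cp3} also shows how $V_d$ is related to a minimal representative. In the next statement, sums are formed with standard copies of $S^2\times S^2\subset\R^5$ in small balls.

\begin{corollary}\label{C:stab}
For odd $d\ge3$ there is a taut representative $M_d\subset\CP^3$ of degree $d$ with the least possible $b_2$ such that $V_d\#(S^2\times S^2)$ is isotopic to $M_d\#\,b_2^+(V_d)(S^2\times S^2)$.
\end{corollary}

The proof of Theorem \ref{T:rss} modifies $V_d$ inside a fixed ambient manifold. We keep $M$ fixed, embed it in a stabilization of $X$ using Kreck's modified surgery \cite{kreck}, and then remove the extra copies of $S^3\times S^3$ from the exterior. The plan of stabilizing the ambient manifold and splitting a form over $\Z[\Z/d]$ comes from the work of Lee and Wilczy\'nski \cite{lw1,lw2} and of Hambleton and Kreck \cite{hk} on locally flat surfaces in $4$-manifolds. The signature bounds are of the kind found in \cite{tw}. The prototype for Theorem \ref{T:exist} is the criterion of Cappell and Shaneson \cite{cs} for embedding a $4$-manifold in $\R^6$.

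\section{Basic properties}

Let $M\subset X$ be a representative inducing $\phi$, with tubular neighborhood $D$, exterior $C$, and $S=\partial D$. The circle bundle $S$ has Euler class $\phi^*\alpha$. Hence $\pi_1(S)=\Z/d$ is generated by the meridian $t$, and it acts trivially on $\pi_2(S)=\ker(\alpha\phi)\subset H_2(M)$. Since $H_i(C,S)=H_i(X,M)=0$ for $i\le2$, we have $H_1(C)=\Z/d$. For a $d$-th root of unity $\omega$ in a field $F$, let $F_\omega$ be the local system with $t\mapsto\omega$.

\begin{lemma}\label{L:twisted}
Let $\omega\ne1$. Suppose that $M$ is taut, or that $F=\C$ and $\omega$ has prime power order. Then $H_3(C;F_\omega)=H_3(C,S;F_\omega)$ has dimension $n$ and is perfectly paired with $H_3(C;F_{\omega^{-1}})$. For $\omega=e^{2\pi ij/d}$ this pairing has signature $\pm\sigma_j$.
\end{lemma}

\begin{proof}
The fibres of $S$ are acyclic for $F_\omega$, so $H_*(S;F_\omega)=0$. We claim that $H_i(C,S;F_\omega)=0$ for $i\le2$. This is clear if $M$ is taut. If $\omega$ has order a power of $p$, the twisted chain complex over $\Z[\omega]$ reduces modulo $1-\omega$ to the untwisted complex over $\F_p$. Reduction cannot decrease Betti numbers, so the claim holds in this case too. By duality only $H_3$ survives, and $\chi(C)=-n$.

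The groups $H_3(C;\C_\omega)$ are the nontrivial eigenspaces in $H_3$ of the $d$-fold cover of $X$ branched along $M$. The branch set upstairs has normal Euler class $\phi^*\beta$, of square $d\beta^3$. Consider the deck transformation acting on its normal bundle by $z=e^{i\theta}\ne1$, and put $c=(z+1)/(z-1)$. By the $G$-signature theorem \cite{as}, its signature is, up to a universal sign,
$$\bigl\langle\coth(\phi^*\beta+i\theta/2)\,L(M),[M]\bigr\rangle=c\,\sigma(M)+(c^3-c)\,d\beta^3 .$$
Here $3\sigma(M)=(p_1(X)-\alpha^2)\alpha=3\sigma_0$. Moreover
$$\sum_{j=1}^{d-1}(2j-d)z^j=dc,\qquad \sum_{j=1}^{d-1}j(d-j)(d-2j)z^j=\tfrac32\,d\,(c^3-c);$$
the second identity reduces to the first on multiplying by $z-2+z^{-1}$. So the signature is $-\sum_{j=1}^{d-1}\sigma_jz^j$. This holds also for $z=1$, where both sides vanish. Fourier inversion finishes the proof.
\end{proof}

\begin{proposition}\label{P:necessary}
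The conditions in Theorem \ref{T:exist} are necessary. Every representative has $b_2\ge\ell$, and every taut one has $b_2\ge\ltaut$.
\end{proposition}

\begin{proof}
Admissibility follows from the Whitney formula and the signature theorem. Lemma \ref{L:twisted} gives $n\ge|\sigma_j|$, that is $b_2(M)\ge\ell_j$, for the relevant $j>0$. Over $\R$, the map $\phi^*$ embeds $Q$ isometrically in $H^2(M)$, and the orthogonal complement is Poincar\'e dual to $\ker\phi$. Therefore
\begin{equation}\label{E:kernel}
\begin{gathered}
\operatorname{rank}(\ker\phi)=b_2(M)-b_2(X),\\
\nu(\ker\phi)=\nu(Q),\qquad \sigma(\ker\phi)=\sigma_0-\sigma(Q),
\end{gathered}
\end{equation}
which gives $b_2(M)\ge\ell_0$.
\end{proof}

To compare the bounds, note that $\sigma_{d-j}=-\sigma_j$ and
$$3(\sigma_j-\sigma_0)=2j\bigl(j(3d-2j)\beta^3-p_1\beta\bigr).$$
If $\beta^3>0$ and $2d\beta^3>p_1\beta$, then $\sigma_j\le0$ for $0<j\le d/2$, and so
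\begin{equation}\label{E:compare}
|\sigma_j|\le|\sigma_0|-\tfrac23(2d\beta^3-p_1\beta)<|\sigma_0|\qquad(0<j<d).
\end{equation}
In $\CP^3$ this applies for all $d\ge3$.

\begin{lemma}\label{L:taut}
Let $M$ be taut. Then $\pi_2(C)$ maps isomorphically onto $\ker\alpha\subset H_2(X)$. The group $\pi_3(C)$ maps onto $H_3(X)$, and its image in $\pi_3(C,S)$ contains $(t-1)\pi_3(C,S)$. It spans $H_3(C;F_\omega)$ for every $\omega\ne1$.
\end{lemma}

\begin{proof}
By the Hurewicz theorem, $\pi_3(C,S)$ maps onto $H_3(C,S)=H_3(X,D)$ and spans $H_3(C,S;F_\omega)$. Since $\pi_2(S)$ injects into $H_2(D)$, the kernel of the surjection $\pi_2(S)\to\pi_2(C)$ is $\ker\phi$. For the same reason, an element of $\pi_3(C,S)$ whose image in $H_3(X,D)$ lies in the subgroup $H_3(X)$ comes from $\pi_3(C)$. The remaining assertions hold because $t-1$ annihilates $\pi_2(S)$.
\end{proof}

\section{A stable model}

Put $X_k=X\#k(S^3\times S^3)$, and identify $H_2(X_k)$ with $H_2(X)$. Passing from $X$ to $X_k$ preserves admissibility and the $\sigma_j$, and replaces $n$ by $n+2k$.

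For a space $Z$ and $v\in H^2(Z;\Z/2)$, let $B(Z,v)$ be the homotopy pull-back of $v\colon Z\to K(\Z/2,2)$ and $w_2\colon BSO\to K(\Z/2,2)$. Let $\Omega_*(Z,v)$ be the associated bordism groups. The space $B(Z,v)$ fibres over $Z$ with the $3$-connected fibre $B\mathrm{Spin}$. The James spectral sequence $H_p(Z;\Omega_q^{\mathrm{Spin}})\Rightarrow\Omega_{p+q}(Z,v)$ is natural. Its differential $d_2$ from the row $q=1$ is dual to $\Sq^2+v$, and from the row $q=0$ it is reduction mod $2$ followed by the same dual map \cite{teichner,gtv}.

\begin{lemma}\label{L:bordism}
For any $v$, the signature and the fundamental class define an injection $\Omega_4(K,v)\to\Z\oplus H_4(K)$. If $H_2(X)$ is torsion free, then $\Omega_5(K,v)=0$.
\end{lemma}

\begin{proof}
The ring $H^*(K;\Z/2)$ is polynomial, so it has no zero divisors. The dual of $E^3_{2,2}$ is therefore $\{x:x^2+vx=0\}=\{0,v\}$. The dual of $E^3_{3,1}$ consists of the $y\in H^3(K;\Z/2)$ for which $\Sq^2y+vy$ vanishes on integral homology. A class vanishing on integral homology is the reduction of an integral class, so it is killed by $\Sq^1$. This applies also to $y$, as $H_3(K)=0$. Thus
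$$0=\Sq^1(\Sq^2y+vy)=y(y+\Sq^1v),$$
and $y\in\{0,\Sq^1v\}$. Hence $v\colon K\to K(\Z/2,2)$ maps $E^3_{2,2}$ and $E^3_{3,1}$ injectively, provided that no differential hits these positions in the sequence for $K(\Z/2,2)$ with its fundamental class.

That sequence converges to $\Omega_4^{SO}=\Z$, in which $\Omega_4^{\mathrm{Spin}}$ has index $16$. Its terms $E^2_{2,2}$, $E^2_{3,1}$, $E^2_{4,0}$ have orders $2,2,4$, so they all survive. It follows that the kernel of $\Omega_4(K,v)\to H_4(K)$ maps injectively to $\Omega_4^{SO}$, since it does so on each filtration quotient.

If $K$ is a product of copies of $\CP^\infty$, the only term of total degree five is $E_{4,1}$. Choose polynomial generators of $H^*(K;\Z/2)$ so that $v$ is zero or one of them. The complex $(H^*(K;\Z/2),\Sq^2+v)$ is a tensor product of complexes $\F_2[x]$ with differential $x^i\mapsto ix^{i+1}$ or $x^i\mapsto(i+1)x^{i+1}$. It is exact in positive degrees, so $E^3_{4,1}=0$.
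\end{proof}

We use two results of Kreck \cite[Sections 3 and 4]{kreck}, for $B=B(Z,v)$ with $Z$ of finite type and $\pi_i(Z)=0$ for $i>2$. First, the structure map of a compact $B$-manifold of dimension $2q\ge4$ can be made $q$-connected by interior surgeries. Second, suppose that two $6$-dimensional $B$-manifolds with $3$-connected structure maps are $B$-bordant rel boundary. Then they become diffeomorphic rel boundary, compatibly with the maps to $Z$, after connected sums with copies of $S^3\times S^3$.

\begin{proposition}\label{P:stable}
\textup{(1)} Admissible pairs exist. Each is induced by a taut embedding in some $X_k$, dual to $\alpha$.

\textup{(2)} Let $H_2(X)$ be torsion free, and let $\iota_0,\iota_1\colon M\to X$ be taut embeddings dual to $\alpha$ that agree on $H_2$. Their tubular neighborhoods can be identified over $M$ so that, for some $k$, the exteriors satisfy $C_0\#k(S^3\times S^3)\cong C_1\#k(S^3\times S^3)$ rel boundary.
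\end{proposition}

\begin{proof}
Regard $\alpha$ and $v=w_2(X)$ as classes on $K$. Replace $K$ by the disk bundle with Euler class $\alpha$, and let $Y\simeq K(\Z/d,1)\times K(\ker\alpha,2)$ be the circle bundle. Transversality to the zero section gives the Gysin sequence
$$\Omega_5(K,v+\alpha)\to\Omega_6(Y,v)\to\Omega_6(K,v)\to\Omega_4(K,v+\alpha)\to\Omega_5(Y,v),$$
in which the outer maps take a manifold to the induced circle bundle.

(1) The image of $[X]$ in $\Omega_4(K,v+\alpha)$ is represented by a submanifold dual to $\alpha$, which has signature $\sigma_0$. Surgery on it produces an admissible pair. By Lemma \ref{L:bordism}, any admissible $(M,\phi)$ represents this same bordism class. Let $D$ be the disk bundle over $M$ with Euler class $\phi^*\alpha$. By exactness, $S=\partial D$ bounds a $B(Y,v)$-manifold $N$. After adding a closed component to $N$, we have $[D\cup N]=[X]$ in $\Omega_6(K,v)$.

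Make $N\to Y$ $3$-connected by surgery. As $S\to Y$ is bijective on $\pi_1$ and onto on $\pi_2$, the pair $(N,S)$ is $2$-connected. So $D\cup N$ is simply connected, and $H_2(M)$ maps onto $H_2(D\cup N)$. The subgroup $\ker\phi\subset\pi_2(S)$ dies in $\pi_2(N)=\ker\alpha$. Hence $D\cup N\to K$ is $3$-connected. After adding copies of $S^3\times S^3$ to $N$, Kreck's theorem gives $D\cup N\cong X_k$, with $M$ inducing $\phi$. The class dual to $M$ restricts to $\phi^*\alpha$, so it equals $\alpha$ because $\phi^*$ is injective.

(2) For $i=0,1$, the map $X\to K$ is homotopic to one that is a bundle map near $\iota_i(M)$ and takes $C_i$ to $Y$. The two maps $M\to K$ are homotopic. By the covering homotopy theorem we may identify both neighborhoods with $D$ and make the maps agree there. As $H^1(D;\Z/2)=0$, the $B(K,v)$-structures may be taken to agree on $D$ as well. Then $[C_0\cup_S-C_1]\in\Omega_6(Y,v)$ maps to $[X]-[X]=0$, so it vanishes by Lemma \ref{L:bordism}. The maps $C_i\to Y$ are $3$-connected by Lemma \ref{L:taut}, and $\chi(C_0)=\chi(C_1)$. Kreck's theorem applies.
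\end{proof}

\section{Spherical classes}

Let $R=\Z[t]/(t^d-1)$, with involution $\bar t=t^{-1}$, augmentation $\veps$, and $I=\ker\veps$. Put $\Lambda=\Z+\{r+\bar r:r\in R\}$. For a taut exterior $C$, the finitely generated $R$-module $P=\pi_3(C)$ carries Wall's forms $\lambda\colon P\times P\to R$ and $\mu\colon P\to R/\Lambda$ \cite[Chapter 5]{wallbook}. We divide out the integers so that $\mu$ is a homotopy invariant. The forms satisfy
\begin{gather*}
\lambda(rx,sy)=\bar rs\lambda(x,y),\qquad\lambda(y,x)=-\overline{\lambda(x,y)},\\
\lambda(x,x)=\mu(x)-\overline{\mu(x)},\qquad\mu(rx)=r\bar r\mu(x),\\
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y).
\end{gather*}
By the Whitney trick, classes on which $\lambda$ and $\mu$ vanish are represented by disjoint embedded spheres. Their normal bundles are trivial, since $\pi_2SO(3)=0$. A \emph{hyperbolic pair} is a pair $e,f$ with $\mu(e)=\mu(f)=0$ and $\lambda(e,f)=1$. It is carried by a connected summand $S^3\times S^3$ of $C$. By Lemmas \ref{L:twisted} and \ref{L:taut}, under any homomorphism from $R$ to a field,
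\begin{equation}\label{E:rank}
\lambda\text{ has rank $b_3(X)$ if $t\mapsto1$, and rank $n$ otherwise.}
\end{equation}

We first work $p$-adically; a subscript $p$ denotes the tensor product with $\Z_p$. The ring $R_p$ is a product of complete local rings permuted by the involution. We call the product over an orbit a \emph{block}. Since $\Lambda_p$ is stable under multiplication by the elements $r\bar r$, which include the symmetric idempotents, both forms split over the blocks. The \emph{principal} block is the group ring over $\Z_p$ of the largest $p$-group quotient of $\Z/d$. Write $J$ for the Jacobson radical. Then $R_p/J=\F_p[\Z/d']$ with $p\nmid d'$. Every symmetric element of this ring lifts to $\Lambda$, because $p$ or $d'$ is odd.

\begin{lemma}\label{L:local}
If $\lambda$ has rank at least $2k$ over the residue fields of a block $\cO$, then $P\otimes\cO$ contains $k$ orthogonal hyperbolic pairs $e_i,f_i$. If $\cO$ is principal and $x_i,y_i\in P$ are $k$ orthogonal symplectic pairs for $\veps\lambda$, we can take $e_i\equiv x_i$ and $f_i\equiv y_i$ modulo $I(P\otimes\cO)$.
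\end{lemma}

\begin{proof}
The ring $\cO/J$ is a finite field or a product of two interchanged fields. If its involution is trivial, $\lambda$ is alternating over it. In each case a form of rank at least two has an isotropic vector that pairs to $1$ with another vector. So there are $x,y$ with $\lambda(x,y)=1$ and $\lambda(x,x)\in J$. As symmetric elements lift to $\Lambda$, the class $\mu(x)$ has a representative $c_x\in J$. Let $c_y$ represent $\mu(y)$. Then
$$\mu(x+sy)=c_x+s+s\bar sc_y .$$
The map $s\mapsto-c_x-s\bar sc_y$ is a contraction of $J$, and its fixed point gives $e=x+sy$ with $\mu(e)=0$. Rescale $y$ so that $\lambda(e,y)=1$, and put $f=y+ce$ with $c$ representing $\mu(y)$. Then $e,f$ is a hyperbolic pair. Split it off and use induction.

For the last assertion, start with $x=x_1$ and with $y$ a multiple of $y_1$ by a unit in $1+I\cO$. Since $\Z_p\subset\Lambda_p$, all the representatives may be chosen in $I\cO\subset J$. Then every correction, including the projection of the other $x_i,y_i$ to the orthogonal complement, lies in $I(P\otimes\cO)$.
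\end{proof}

Next we work rationally. We have $R\otimes\Q=\prod_{m\mid d}E_m$ with $E_m=\Q(\zeta_m)$. The quotient $\bar P$ of $P$ by the radical of $\lambda$ is a lattice in $W=\bigoplus W_m$, where $W_m$ is a nondegenerate skew-Hermitian space over $E_m$. For $m\le2$ it is symplectic. For $m\ge3$ its signatures are the numbers $\pm\sigma_j$ with $d/\gcd(j,d)=m$. In that case the Hasse--Minkowski theorem applies to the quadratic form $\lambda(x,x)/(\zeta_m-\zeta_m^{-1})$, which has $2\dim W_m$ variables over the real subfield.

Passing to $\bar P$ loses little information about $\mu$. The symmetric elements of $R$ are generated by $\Lambda$ and, for even $d$, by $t^{d/2}\notin\Lambda+2R$. Hence, for $c\in R$,
\begin{equation}\label{E:mu}
\lambda(x,x)=c-\bar c\ \text{ and }\ \mu(x)\equiv c\ (\mathrm{mod}\ 2)\quad\Longrightarrow\quad\mu(x)=c,
\end{equation}
and the congruence is unnecessary for odd $d$. The value of $\mu(x)$ mod $2$ depends only on $x$ mod $2$. So when a solution in $\bar P$ agrees mod $2$ with the image of a solution in $P_2$, we lift it to $P$ so that it still agrees mod $2$, and \eqref{E:mu} applies.

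Let $Z$ be a subvariety of a rational vector space containing a lattice $L$. Say that $Z$ has the \emph{approximation property} if $Z(\Q)\ne\emptyset$ and, for all sufficiently large finite sets $\Sigma$ of primes, $Z(\Q)\cap L[1/\Sigma]$ is dense in $\prod_{p\in\Sigma}Z(\Q_p)$. This does not depend on $L$. It holds for nonempty affine subspaces, and it is preserved by products and by affine isomorphisms. If such a $Z$ has a point in every $L_p$, then it has a point in $L$ that agrees mod $2$ with the given point in $L_2$.

\begin{lemma}\label{L:approx}
The following varieties have the approximation property.

\textup{(1)} The pairs $e,f\in W_m$ with $\lambda(e,e)=\lambda(f,f)=0$ and $\lambda(e,f)=1$, if one such pair exists and either $m\le2$ or $\dim W_m\ge3$.

\textup{(2)} The vectors $z\in W_m$ with $\lambda(z,z)=\gamma$, if $m\ge3$, $\gamma=-\bar\gamma\ne0$, and $W_m$ is indefinite at every real place.
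\end{lemma}

\begin{proof}
There is a rational point $z_0$. In (2) this holds because a totally indefinite quadratic form in at least four variables represents every nonzero element. Let $G$ be $Sp(W_m)$ if $m\le2$ and $SU(W_m)$ otherwise, regarded as a group over $\Q$. By Witt's theorem $G(\Q_p)$ is transitive on $Z(\Q_p)$. In the unitary case we adjust the determinant on the orthogonal complement of $z_0$, which is nonzero and nondegenerate. The group $G$ is simply connected and almost simple over $\Q$, and $G(\R)$ is not compact. By strong approximation \cite[Theorem 7.12]{pr}, $G(\Q)$ is dense in the finite adelic points of $G$. Take $\Sigma$ so large that $z_0$ is integral outside $\Sigma$, and move $z_0$ by elements of $G(\Q)$ that preserve $L_p$ for $p\notin\Sigma$.
\end{proof}

\begin{proposition}\label{P:spheres}
Let $M\subset X_k$ be a taut representative, where $k\ge1$. Let $P$ be $\pi_3$ of its exterior, and $n=\chi(M)-\chi(X)$.

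\textup{(1)} If $n\ge|\sigma_j|$ for all primary $j$, there are $e_1,\dots,e_k\in P$ on which $\lambda$ and $\mu$ vanish and which give a basis of a summand of $H_3(X_k)/\mathrm{torsion}$.

\textup{(2)} If $n\ge|\sigma_j|$ for $0<j<d$, and $d\le2$ or $n\ne0$, then $P$ contains a hyperbolic pair.
\end{proposition}

\begin{proof}
In both cases $n\ge0$ if $d>1$. By \eqref{E:rank} for $X_k$ and Lemma \ref{L:local}, every $P_p$ contains $k$ orthogonal hyperbolic pairs. For $m>1$ we have $\dim W_m=n+2k$. If the signatures of $W_m$ are at most $n$ in absolute value, then $W_m$ has Witt index at least $k$ at every place. By Hasse--Minkowski and Witt cancellation, it has Witt index at least $k$ over $E_m$.

In (2) this holds for every $m$, and $\dim W_m\ge3$ for $m\ge3$. Apply Lemma \ref{L:approx}(1) to the product over $m$, with the lattice $\bar P^2$, and lift the resulting pair to $P$ using \eqref{E:mu}.

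For (1), lift the standard symplectic pairs of the $k$ summands $S^3\times S^3$ to $x_i,y_i\in P$, using Lemma \ref{L:taut}. For each $p\mid d$, Lemma \ref{L:local} gives a $k$-tuple $e^{(p)}$ in the principal block on which $\lambda$ and $\mu$ vanish. Its $W_1$-component is that of $x=(x_i)$. Its $W_m$-component is a linearly independent isotropic tuple if $m$ is a power of $p$, and is zero otherwise.

We choose an isotropic tuple $e^m\in W_m^k$ for each $m$. Let $e^1$ be the component of $x$. Let $e^m=0$ if $m$ has two distinct prime factors. Now let $m>1$ be a power of $p$. The rational points of $U(W_m)$ are dense in its $p$-adic points, by the Cayley transform. So Witt's theorem gives an isotropic $e^m$ that is $p$-adically as close as we like to the component of $e^{(p)}$. Multiply it by a suitable integer $p$-adically close to $1$. We can thus also make it $q$-adically close to $0$ for the other primes $q\mid d$, and make it lie in $\bar P_q^k$ for all $q\nmid d$.

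The isotropic tuple $e=\sum e^m$ lies in $\bar P[1/d]^k$ and is close to $e^{(p)}$ for every $p\mid d$. Hence it lies in $\bar P^k$. Lift it to $P^k$ using \eqref{E:mu}. Finally $\veps\lambda(e_i,y_j)=\veps\lambda(x_i,y_j)=\delta_{ij}$, which gives the last assertion.
\end{proof}

\section{Surgery in the exterior}

\begin{lemma}\label{L:surgery}
Let $e_1,\dots,e_l\subset X_k$, $l\le k$, be disjoint framed $3$-spheres that give a basis of a summand of $H_3(X_k)/\mathrm{torsion}$. Surgery on them yields $X_{k-l}$, compatibly with the natural identifications of $H_2$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{wall6}, $X$ is a connected sum of copies of $S^3\times S^3$ and a manifold with finite $H_3$. Every symplectic automorphism of $H_3$ of a sum of copies of $S^3\times S^3$ is induced by a diffeomorphism fixing a disk \cite{kreck79}. So after a diffeomorphism acting trivially on $H_2$, we may assume that $e_i\cdot y_j=\delta_{ij}$, where the $y_j$ are the spheres $\mathrm{pt}\times S^3$ in the last $l$ summands. Attach $4$-handles to $X_k\times[0,1]$ along the $y_j\times0$ and the $e_i\times1$. The result is a simply connected $h$-cobordism from $X_{k-l}$ to the surgered manifold, and its $H_2$ is $H_2(X_k)$.
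\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
Necessity is Proposition \ref{P:necessary}. Conversely, Proposition \ref{P:stable}(1) embeds $M$ tautly in some $X_k$, and we may assume $k\ge1$. For (1), do surgery in the exterior on the spheres of Proposition \ref{P:spheres}(1). By Lemma \ref{L:surgery} the ambient manifold becomes $X$, and $M$ still induces $\phi$. Its normal bundle is unchanged, so it is still dual to $\alpha$.

For (2), Proposition \ref{P:spheres}(2) gives a summand $S^3\times S^3$ of the exterior. Removing it does not affect $\pi_1$ or $\pi_2$ of the exterior. By Lemma \ref{L:surgery} we obtain a taut embedding in $X_{k-1}$, and we repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:min}]
The lower bounds follow from Proposition \ref{P:necessary}, since a representative is spin exactly when $\alpha\equiv w_2(X)$. Let $b$ be the asserted minimum. Then $b\equiv\sigma_0\pmod2$. Indeed, this congruence is clear for $\ell_0$ and $\bspin(\sigma_0)$, and for the other $\ell_j$ it follows from Lemma \ref{L:twisted} applied to a taut representative in some $X_k$.

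Admissibility depends only on $\phi$ and the lattice $L=H_2(M)$, because the intersection form determines the image of $[M]$ in $H_4(K(L,2))$. It is unaffected by adding or removing a hyperbolic plane on which $\phi$ vanishes. By Proposition \ref{P:stable}(1) there is therefore an admissible $(L,\phi)$ of rank at least $b$.

Suppose that its rank exceeds $b$. Then the rank exceeds $\ell_0$ and is at least $2g+3$. The lattice $\ker\phi$ is even, by the condition on $w_2$, and indefinite, by \eqref{E:kernel}. For every prime $p$ its image in $L/pL$ has codimension at most $g$, so its form has rank at least $3$ modulo $p$. Thus the quotient of $\ker\phi$ by its radical is an even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $3$. Such a lattice contains a hyperbolic plane \cite[Corollary 1.13.5]{nikulin}. Lift this plane to $\ker\phi$ and split it off $L$. Repeating this, we reach rank $b$.

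Since $b>|\sigma_0|$, the lattice $L$ is indefinite, so it is determined by its rank, signature and parity. If it is odd, it is realized by a sum of copies of $\CP^2$ and $\overline{\CP^2}$. If it is even, it is realized by adding copies of $S^2\times S^2$ to a manifold attaining $\bspin(\sigma_0)$. For the resulting pair, $n=b-2b_2(X)+b_3(X)>0$, and $n\ge|\sigma_j|$ for the relevant $j$. Theorem \ref{T:exist} applies.
\end{proof}

\section{Cancellation}

In the next two results, $C$ is the exterior of a taut representative satisfying the hypotheses of Theorem \ref{T:unique}, and $P=\pi_3(C)$. There need not be any hyperbolic pair in $P$; in $\CP^3$ there never is. The following lemma serves as a substitute.

\begin{lemma}\label{L:onto}
For every prime $p$, the map $\mu\colon P_p\to R_p/\Lambda_p$ is onto.
\end{lemma}

\begin{proof}
Suppose first that $d=2$ and $X$ is spin, so that $R/\Lambda=\{0,t\}$. Pull $S$ back to a $2$-sphere on which $\phi^*\beta$ is $1$. This gives a map $\RP^3\to C$ that is bijective on $\pi_1$. Make it a generic immersion into the interior. Its normal bundle is trivial, as $C$ is spin. Now immerse $S^3$ in a thin normal bundle $\RP^3\times\R^3$ by $u\mapsto([u],u_1,u_2,u_3)$. This immersion has one double point, with group element $t$. Each double point of $\RP^3$ in $C$ adds four more, with group elements $1,1,t,t$. So this sphere has $\mu=t$.

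For $d=1$ there is nothing to prove. Otherwise $n\ge3$, and we treat each block $\cO$ separately. If $P\otimes\cO$ contains a hyperbolic pair, then $\mu(e+sf)=s$. By \eqref{E:rank} and Lemma \ref{L:local}, this leaves the principal block when $b_3(X)=0$. If $p\nmid d$, the target is zero. So let $p\mid d$, and write $I$, $\Lambda$ for their completed images in $\cO$.

Now $\lambda$ takes values in $I=(t-1)\cO$, and $\mu$ takes values in $\cO/\Lambda=I/(I\cap\Lambda)$. The group $I\cap\Lambda$ is spanned by the elements $t^i+t^{-i}-2\in I^2$. Thus $\mu$ induces a quadratic form $q$ on $P\otimes\cO/J$ with values in $I/JI\cong\F_p$, and $\lambda$ induces its polar form.

We claim that the polar form has rank at least $n$. For $y\in\pi_3(C,S)$, lift $(t-1)y$ to $\hat y\in P$ by Lemma \ref{L:taut}. Then $\lambda(x,\hat y)\equiv(x\cdot y)(t-1)$ modulo $JI$, where $x\cdot y$ is the ordinary intersection number. The classes $y$ span $H_3(C,S;\F_p)$. By duality, the rank is at least the dimension of the image of $P$ in $H_3(C;\F_p)$. Since $C\to Y$ is $3$-connected and $\pi_3(Y)=0$, the cokernel of $P\to H_3(C;\F_p)$ is $H_3(Y;\F_p)$. With $r=b_2(X)$, we have $Y\simeq K(\Z/d,1)\times(\CP^\infty)^{r-1}$, whose mod $p$ Betti numbers begin $1,1,r,r$. Those of $C$ vanish above degree three, and $\chi(C)=-n$, so they are $1,1,r,r+n$. This proves the claim.

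As $n\ge3$, the Chevalley--Warning theorem gives a zero of $q$ outside the radical of the polar form. Hence there are $x,y\in P\otimes\cO$ with $\lambda(x,y)=t-1$ and $\mu(y)=(t-1)c_y$, where $c_y\in J$. Writing $\mu(x)=(t-1)c_x$, we get
$$\mu(x+sy)=(t-1)(c_x+s+s\bar sc_y).$$
By the contraction principle, the last factor takes every value in $\cO$.
\end{proof}

\begin{proposition}\label{P:cancel}
If $C\#(S^3\times S^3)\cong C'\#(S^3\times S^3)$ rel boundary, then $C\cong C'$ rel boundary.
\end{proposition}

\begin{proof}
Let $N=C\#(S^3\times S^3)$, so that $\pi_3(N)=Re\oplus Rf\oplus P$. Consider the graph whose vertices are the members of hyperbolic pairs in $\pi_3(N)$, with $u,u'$ adjacent if $\lambda(u,u')=\pm1$. Given framed spheres representing adjacent vertices, attach $4$-handles along them to the two ends of $N\times[0,1]$. This gives an $s$-cobordism rel boundary between the two surgered manifolds. So the result of surgery depends only on the component of the vertex. Surgery on $e$ gives $C$, and surgery on some vertex
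$$e'=ae+bf+x\qquad(a,b\in R,\ x\in P)$$
gives $C'$. We show that $e'$ lies in the component of $e$. With the ideal $\fx=\lambda(P,x)$, we have
\begin{equation}\label{E:vertex}
\mu(x)=-\bar ab,\qquad\lambda(x,x)=a\bar b-\bar ab,\qquad Ra+Rb+\fx=R.
\end{equation}

For $w\in P$ and $c\in R$ representing $\mu(w)$, the Eichler transformation
$$T_{w,c}(a,b,x)=(a+bc+\lambda(w,x),\ b,\ x+bw)$$
is an isometry fixing $e$. The isometry $(a,b,x)\mapsto(-b,a,x)$ takes $e$ to $f$. Both preserve the component of $e$, so we may apply them freely to $e'$. They generate in particular the action of $SL_2(\Z)$ on $(a,b)$, and the moves $b\mapsto b+ac$ with $c\in\Lambda$. It suffices to reach $a=1$, for then $e'$ is adjacent to $f$.

We first dispose of the case $d=2$, $n=0$. Here $\lambda|_P$ vanishes at $t=-1$, hence modulo $(2,t-1)$. So $b_3(X)=0$ by \eqref{E:rank}, and $\lambda|_P=0$. Since $\mu\colon P\to R/\Lambda$ is onto, we can replace $a$ by $a+bc$ for any $c\in R$. Use $SL_2(\Z)$ to make $(a,b)=(1,0)$ at $t=1$. At $t=-1$ we then have a coprime pair congruent to $(1,0)$ mod $2$. The $SL_2(\Z)$-conjugates of the move with $c=1-t$ are trivial at $t=1$, and at $t=-1$ they generate the level two congruence subgroup. So we can reach $(a,b)=(1,0)$.

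From now on $W_m\ne0$ for $m>1$. A subscript $m$ denotes the image in $E_m$ or $W_m$.

\smallskip\noindent\emph{Step 1. We may assume that $x_m\ne0$ for $m>1$, and $\lambda(x,x)_m\ne0$ for $m\ge3$.}
By \eqref{E:vertex}, $(a,b,x)_m\ne0$. Applying $T_{w,c}$ with generic $w$ makes $a_m\ne0$ whenever $b_m=0$. Here generic means outside finitely many proper subvarieties of $W$. Adding a suitable integer multiple of $a$ to $b$ makes every $b_m$ nonzero. A further generic $T_{w,c}$ gives the claim.

\smallskip\noindent\emph{Step 2. We may assume that $Rb+\fx=R$, and $b_m\ne\bar b_m$ for $m\ge3$.}
We keep $x$ fixed. Use $SL_2(\Z)$ to make $\veps(a)=0$. Then no maximal ideal containing $\fx+I$ contains $b+ac$, for any $c$. By Step 1, only finitely many other maximal ideals $\fp$ contain $\fx$. For each of them, $a$ and $b$ are not both in $\fp$, so the condition $b+ac\notin\fp$ excludes at most one residue of $c$.

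If $\fp=\bar\fp$, one of the residues $0,1$ is allowed. If $\fp\ne\bar\fp$, a symmetric element has an arbitrary residue mod $\fp$, which determines its residue mod $\bar\fp$. At most two values are then excluded, and $R/\fp$ has more than two elements because $t\ne1$ in it. By the Chinese remainder theorem and the lifting of symmetric elements to $\Lambda$, some $c\in\Lambda$ meets all these conditions.

For $m\ge3$, Step 1 and \eqref{E:vertex} show that $a_m$ and $b_m$ are not both real. So $(b+ac)_m$ is real for at most one real value of $c_m$. We avoid these values by adding to $c$ a suitable integer lying in all the ideals $\fp$. Now replace $b$ by $b+ac$.

\smallskip
It remains to find $w\in P$ and $c\in R$ with
\begin{equation}\label{E:solve}
a+bc+\lambda(w,x)=1,\qquad\mu(w)=c.
\end{equation}

\smallskip\noindent\emph{Step 3. The system \eqref{E:solve} is solvable over every block $\cO$.}
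Suppose that $b$ is a unit of $\cO$. By Lemma \ref{L:onto} there is a $z$ with $\mu(z)=-b$. Put $w=b^{-1}(z-x)$, and define $c$ by the first equation. Expanding $\mu(bw+x)$ gives
$$-b\equiv b\bar b\mu(w)-\bar ab+\bar b\lambda(w,x)\pmod{\Lambda_p}.$$
Since $-r\equiv\bar r$, this says that $b\bar b\mu(w)\equiv\bar b(1-a-\lambda(w,x))=b\bar bc$. Hence $\mu(w)=c$.

Suppose that $b\in J$. By Step 2 there is a $y$ with $\lambda(y,x)=1$. Let $c_y$ represent $\mu(y)$, and put $w=\bar sy$ and $c=s\bar sc_y$. The system becomes $s=1-a-bs\bar sc_y$, which the contraction principle solves.

Otherwise $\cO=\cO'\times\cO''$ has two interchanged factors, and $b$ is a unit in $\cO'$ only. Choose $c=r+\bar r$, with $r\in\cO'$, so that $a+bc=1$ in $\cO'$. As $w$ ranges over $P\otimes\cO'$, we have $\mu(w)=0$, and $\lambda(w,x)$ ranges over $\fx\cO''=\cO''$. So some $w$ solves the equation in $\cO''$.

\smallskip\noindent\emph{Step 4. The system \eqref{E:solve} is solvable over $R$.}
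Let $Z=\prod Z_m\subset W\times(R\otimes\Q)$ be defined by the first equation of \eqref{E:solve} together with $\lambda(w,w)=c-\bar c$. For $m\le2$, the second condition is empty, so $Z_m$ is an affine subspace. It is nonempty by Step 3. For $m\ge3$ we have $b_m\ne0$, so the first equation determines $c$. With $z=x+bw$, \eqref{E:vertex} gives
$$\lambda(z,z)=b\bar b\bigl(\lambda(w,w)-c+\bar c\bigr)+\bar b-b .$$
So $Z_m$ is the quadric $\lambda(z,z)=\bar b_m-b_m\ne0$. The space $W_m$ is indefinite at every real place, because $n>|\sigma_j|$. By Lemma \ref{L:approx}(2), $Z$ has the approximation property. Step 3 then gives a point of $Z$ in $\bar P\times R$ that agrees mod $2$ with the $2$-adic solution. By \eqref{E:mu} it lifts to a solution of \eqref{E:solve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
By Proposition \ref{P:stable}(2), the two exteriors become diffeomorphic rel boundary after $k$ stabilizations. The hypotheses of the theorem pass from $X$ to every $X_i$, so Proposition \ref{P:cancel} removes the summands one at a time. Extend the resulting diffeomorphism $C_0\to C_1$ by the identity of $D$. This gives $\Psi$ with $\Psi\iota_0=\iota_1$. It acts trivially on $H_2(X)$ because $\phi$ is onto.
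\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cp3}]
The classes $h$ in the statement are exactly the admissible maps $\phi$. If $d=2$, then $\sigma(M)=0$ and $h\ne0$, so $n\ge0=\sigma_1$. If $d\ge3$, then $\sigma_0<0<h^2$, so $n=b_2(M)-2\ge|\sigma_0|\ge5$, and $n>|\sigma_j|$ for $j>0$ by \eqref{E:compare}. Thus Theorems \ref{T:exist}(2) and \ref{T:unique} apply in every degree. Each $h$ is realized, and two embeddings with the same $h$ satisfy $\iota_1=\Psi\iota_0$ with $\Psi$ trivial on $H_2$.

Such a $\Psi$ is isotopic to a diffeomorphism supported in a disk. This goes back to Brumfiel \cite{brumfiel}, and we recall an argument. Since $\CP^3\to\CP^\infty$ is $7$-connected, $\Psi$ is homotopic to the identity. A homotopy defines an element of the smooth structure set of $\CP^3\times[0,1]$ rel boundary. Its normal invariant vanishes, because the relative cells have dimensions $1,3,5,7$ and $\pi_i(G/O)=0$ in these dimensions. By the surgery exact sequence \cite[Chapter 10]{wallbook}, it differs from the identity by the action of $L_8(\Z)$, that is, by connected sum with a homotopy $7$-sphere. So $\Psi$ is pseudo-isotopic, and hence isotopic \cite{cerf}, to a diffeomorphism supported in a disk. The disk can be chosen disjoint from $\iota_0(M)$. Therefore $\Psi\iota_0$ is isotopic to $\iota_0$.
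\end{proof}

\begin{proof}[Proof of Corollary \ref{C:stab}]
The surface $V_d$ is taut \cite{tw}. The exterior of the standard $S^2\times S^2\subset S^6$ has the homotopy type of $S^1\vee S^3\vee S^3$. So stabilization changes an exterior $C$ into $C\vee S^3\vee S^3$ up to homotopy. This preserves $\pi_1$, and it preserves the vanishing of $H_i(C,S;R)=H^{6-i}(C;R)$ for $i\le2$. Hence it preserves tautness.

The proof of Theorem \ref{T:min} gives a taut $M_d\cong\CP^2\#(|\sigma_0|+1)\overline{\CP^2}$. Since $V_d$ is not spin, $V_d\#(S^2\times S^2)\cong V_d\#\CP^2\#\overline{\CP^2}$ \cite{walldiff}. By \cite{mm}, this is a sum of copies of $\CP^2$ and $\overline{\CP^2}$. So it is diffeomorphic to $M_d\#\,b_2^+(V_d)(S^2\times S^2)$. The two hyperplane classes are primitive and characteristic, and both have square $d$. As $b_2^\pm\ge2$, they are related by an isometry \cite{wallforms}. Every isometry of the form of $V_d\#(S^2\times S^2)$ is induced by a diffeomorphism, because $V_d$ is indefinite \cite[Theorem 2]{walldiff}. Now apply Theorem \ref{T:cp3}.
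\end{proof}

\noindent{\bf Remarks on the proof.} The surgeries in \cite{rss} are limited by the part of the Seifert form of a Milnor fibre that is known to be hyperbolic. Here the whole form of the exterior is used, and the local-global arguments reduce it to its ranks and signatures. The Whitney trick is used only in dimensions six and higher, so the smooth structure of $M$ plays no role in Theorems \ref{T:exist}--\ref{T:cp3}.

Four-dimensional topology enters only when a lattice has to be realized by a smooth manifold, and this accounts for the term $\bspin(\sigma_0)$. If the hypothesis of Theorem \ref{T:min} fails and $\alpha\not\equiv w_2(X)$, the same proof places the minimum between $\ell$ and $\max(2g,|\sigma_0|)+2$. We have not treated taut embeddings with $d\ge3$ and $n=0$. There the last cancellation takes place in a unitary space of dimension two, and Lemma \ref{L:approx}(1) does not apply. That case forces all the $\sigma_j$ with $j>0$ to vanish, and it does not occur in $\CP^3$.

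\end{document}
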